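\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,hyperref}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\TT{\mathbb T}
\newcommand\LL{\mathbb L}
\newcommand\bP{\mathbf P}
\newcommand\bM{\mathbf M}
\newcommand\bF{\mathbf F}
\newcommand\bE{\mathbf E}
\newcommand\bN{\mathbf N}
\newcommand\bD{\mathbf D}
\newcommand\bY{\mathbf Y}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\cQ{\mathcal Q}
\newcommand\Ed{E_\bullet}
\newcommand\wt{\widetilde}
\newcommand\vir{\mathrm{vir}}
\newcommand\loc{\mathrm{loc}}
\newcommand\red{\mathrm{red}}
\DeclareMathOperator\tot{tot}
\DeclareMathOperator\spe{sp}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}
\DeclareMathOperator\im{im}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
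\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Coh{Coh}
\DeclareMathOperator\Pic{Pic}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\title{Quantum Lefschetz and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose a section of a 2-term complex on a quasi-smooth derived space has quasi-smooth zero locus. We determine exactly which pairs of classes occur as the two virtual cycles. They are the solutions of one linear equation, which is strictly stronger than the Euler class formula of Oh-Thomas.

This computes how much of the virtual cycle of the zero locus can be recovered from the ambient one. In virtual dimension zero its degree can be recovered only when the complex is a bundle along the zero locus.
\end{abstract}

\maketitle

\section*{Introduction}
Among stable maps $C\to\PP^4$, those which land in a quintic threefold are the zeros of a section of the complex with fibres $H^*(\cO_C(5))$. In genus 0 this complex is a vector bundle, and the quantum Lefschetz principle \cite{KKP} obtains the virtual cycle of the zero locus from its Euler class. In higher genus $H^1$ intervenes, and the known substitutes need more input than the ambient virtual cycle. Chang-Li \cite{CL} use a cosection on a space of $p$-fields, while Chen-Janda-Ruan \cite{CJR} and Oh \cite{Oh} use a reduced cycle on its boundary. We find out precisely how much can be said without such input.

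We work in the setting of Oh-Thomas \cite{OT}. A \emph{triple} $(\bP,\Ed,s)$ consists of
\begin{itemize}
\item a quasi-smooth derived Deligne-Mumford stack $\bP$ of virtual dimension $p$, with classical truncation $P$,
\item a perfect complex $\Ed$ of rank $e$, whose restriction to $P$ is represented by vector bundles $E_0\to E_1$ in degrees $0,1$,
\item a section $s$ of $\Ed$ whose derived zero locus $\iota\colon\bM\hookrightarrow\bP$ is also quasi-smooth.
\end{itemize}
Assuming the resolution property for $P$, they prove that
\begin{equation}\label{pfield}
[\bF]^{\loc}\ =\ (-1)^e\,[\bM]^{\vir},
\end{equation}
where the left hand side is a cosection localisation \cite{KL} of the virtual cycle of the total space $\bF$ of $\Ed^\vee[-1]$, and that
\begin{equation}\label{euler}
\iota_*\big(e(E_1)\cap[\bM]^{\vir}\big)\ =\ e(E_0)\cap[\bP]^{\vir}.
\end{equation}
Kiem-Park \cite{KP} have since generalised \eqref{pfield}. As for direct relations between $[\bM]^{\vir}$ and $[\bP]^{\vir}$, it is suggested in \cite{OT} that \eqref{euler} cannot be improved in general.

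To ask for \emph{all} such relations, note that Chow groups ignore nilpotents and that formulae like \eqref{euler} survive proper pushforward. So fix a classical Deligne-Mumford stack $X$, a complex of bundles $\Ed=\{d\colon E_0\to E_1\}$ of rank $e$ on it, and a section $s\in H^0(\Ed)$ with zero locus $Z$. No obstruction theory is given.
\begin{itemize}
\item A triple \emph{over $(X,\Ed)$} is a triple with a proper map $f\colon P_{\red}\to X$ and an isomorphism between the restriction of its complex to $P_{\red}$ and $f^*\Ed$.
\item It is \emph{over $(X,\Ed,s)$} if, on each irreducible component of $P_{\red}$, its section is a nonzero constant multiple of $f^*s$.
\end{itemize}
We say that a pair of classes $(a,b)$ \emph{comes from} such a triple if $a=f_*[\bP]^{\vir}$ and $b=f_*[\bM]^{\vir}$.

Let $\rho\colon N=\tot_Z(\Ed)\to Z$ be the cone $\{d(y)=0\}\subset\tot_Z(E_0)$. There are maps
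$$
A_p(X)\xrightarrow{\ \spe_s\ }A_p(N)\xleftarrow{\ \ \rho^!\ \ }A_{p-e}(Z).
$$
The first takes a subvariety $V$ to the normal cone $C_{V\cap Z/V}\subset N$. The second is virtual pullback \cite{Ma}: pull back to $\tot_Z(E_0)$, then apply the Euler class of $E_1$ localised by $d(y)$. Dually we have $\pi\colon F=\tot_X(\Ed^\vee[-1])\to X$ and its projectivisation $q\colon\PP F\to X$, cut out of the bundle of lines $\PP(E_1^*)$ by a section of $E_0^*(1)$. They have virtual pullbacks $\pi^!$ and $q^!$. Set $h:=c_1(\cO_{\PP F}(1))$. All Chow groups have $\QQ$ coefficients.

\begin{thm*}
Let $X$ be quasi-projective.\footnote{For a stack this means a quotient stack with quasi-projective coarse moduli space. Moduli spaces of stable maps to projective varieties are examples.} A pair $(a,b)\in A_p(X)\times A_{p-e}(Z)$ comes from a triple over $(X,\Ed,s)$ if and only if
\begin{equation}\label{rel}
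\spe_s(a)\ =\ \rho^!(b)\ \in\ A_p(N).
\end{equation}
A pair $(a,b)\in A_p(X)\times A_{p-e}(X)$ comes from a triple over $(X,\Ed)$ if and only if there is a class $r\in A_{p-e}(\PP F)$ with
\begin{equation}\label{expl}
b\ =\ c_e(\Ed)\cap a\,+\,q_*r\qquad\text{and}\qquad h\cap r\ =\ (-1)^{e+1}q^!a.
\end{equation}
\end{thm*}

Here $c_e=0$ if $e<0$. The relation \eqref{rel} is independent of the resolution of $\Ed$ and implies \eqref{euler}. It is strictly stronger: Section \ref{examples} has an example where it determines $b$, while \eqref{euler} does not, even if all resolutions on $X$ are used together. The Theorem says that it cannot be strengthened further, so we can read off the exact ambiguity in $[\bM]^{\vir}$.

\begin{cor*}
Fix a triple $(\bP,\Ed,s)$ with $P$ quasi-projective. Consider all triples $(\bP',\Ed',s')$ over $(P,\Ed,s)$ with $f_*[\bP']^{\vir}=[\bP]^{\vir}$. Their classes $f_*[\bM']^{\vir}\in A_{p-e}(M)$ form the coset
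\begin{equation}\label{coset}
[\bM]^{\vir}\ +\ q_*\ker\big(h\colon A_{p-e}(\PP F|_M)\to A_{p-e-1}(\PP F|_M)\big).
\end{equation}
This remains true if we also require that $s'|_{P'_{\red}}=f^*s$, and that $f_*$ takes $c(\TT_{\bP'})\cap[\bP']^{\vir}$ to $c(\TT_{\bP})\cap[\bP]^{\vir}$ for every polynomial $c$ in Chern classes.
\end{cor*}

So $\alpha\cap[\bM]^{\vir}$ is determined by $[\bP]^{\vir}$ exactly when the insertion $\alpha$ kills $q_*\ker h$. For instance if $q^*\alpha=h\theta$ on $\PP F$ then \eqref{expl} gives
$$
\alpha\cap\iota_*[\bM]^{\vir}\ =\ \alpha\,c_e(\Ed)\cap[\bP]^{\vir}\,-\,(-1)^e\,q_*\big(\theta\cap q^![\bP]^{\vir}\big).
$$
This applies to the Euler class of any bundle surjecting onto $h^1(\Ed)$, which explains the factor $e(E_1)$ in \eqref{euler}.

When $p=e$ the ambiguity \eqref{coset} is spanned by the points of $M$ at which $h^1(\Ed)\ne0$. Thus for proper $M$, \emph{the number $\deg[\bM]^{\vir}$ is determined if and only if $\Ed$ is a bundle along $M$}. In this sense the convexity hypothesis of \cite{KKP} is necessary. For the quintic it fails in every positive genus and degree, at a cover of a line with a contracted component of positive genus attached. There \cite[Theorem 2]{Oh} proves the first equation of \eqref{expl} with $r=(-1)^{e+1}[\PP F]^{\red}$, a reduced cycle defined using the scheme structure of $\PP F$. By the Corollary no general identity between virtual cycles can eliminate this term.

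The necessity of \eqref{rel} is a deformation argument familiar from virtual localisation \cite{GP,AKLPR}. Our main contribution is its sufficiency, for which triples have to be manufactured from rational equivalences. We adapt the method by which Roberts-Srinivas \cite{RS} explained the modules with negative intersection multiplicity of Dutta-Hochster-McLaughlin \cite{DHM}.

\subsection*{Plan of paper}
Section \ref{special} shows that \eqref{rel} is necessary. Section \ref{idea} sets up a universal triple and Section \ref{main} uses it to prove sufficiency. In Section \ref{fields} we deduce \eqref{expl} and the Corollary.

Section \ref{examples} contains examples. They show that the converse fails with $\ZZ$ coefficients, and that the constant multiples of $s$ in our definition cannot be avoided by triples of the kind we construct. We do not know whether other triples could avoid them. They play no role in \eqref{expl} or in the Corollary.

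Stacks are separated and of finite type over $\CC$, bundles have constant rank, and functors on complexes are derived. Zero sections are denoted by $o$. We use freely that virtual pullback along a quasi-smooth map commutes with proper pushforward and takes virtual cycles to virtual cycles \cite{KKP,Ma,Kh1}.

\section{Specialisation}\label{special}
Here we prove \eqref{rel} for pairs coming from triples, and recover \eqref{euler}. Quasi-projectivity is not needed. Consider
$$
\mathcal D\ :=\ \big\{d(y)=0,\ \ \lambda y=s\big\}\ \subset\ \tot_X(E_0)\times\CC.
$$
It is $X\times\CC^*$ over $\lambda\ne0$ and $N$ over $\lambda=0$. For a subvariety $V\subset X$, the closure of $V\times\CC^*$ has central fibre $C_{V\cap Z/V}$ \cite[Remark 5.1.1]{Fu}. So $\spe_s(a)$ is computed by extending $a\times[\CC^*]$ over $\mathcal D$ in any way and intersecting with the principal divisor $\lambda=0$. In particular $\spe_s$ respects rational equivalence and, like $\rho^!$, commutes with proper pushforward and flat pullback.

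Both maps are defined on subvarieties, so they only depend on the restriction of $(\Ed,s)$ to $X_{\red}$. Also $\spe_s[V]$ is a cone, so it is unchanged when $s|_V$ is multiplied by a nonzero constant. It is therefore enough to prove that, for any triple,
\begin{equation}\label{nec}
\spe_s[\bP]^{\vir}\ =\ \rho^![\bM]^{\vir}.
\end{equation}

Let $\bE\to\bP$ be the derived total space of $\Ed$, with tautological section $y$. Let $\bD\subset\bE\times\CC$ be the derived zero locus of the section $\lambda y-s$ of $\Ed$. Its truncation is $\mathcal D$, formed with $X=P$. Over $\CC^*$ it is $\bP\times\CC^*$, and its fibre over $0$ is
$$
\bN\ :=\ \bE\times_{\bP}\bM.
$$
Since $\bN\to\bM$ and $\bM$ are quasi-smooth, so is $\bN$, and $[\bN]^{\vir}=\rho^![\bM]^{\vir}$.

Thus the perfect complex $\LL_{\bD/\CC}$ has amplitude $[-1,0]$ on every fibre, so $\bD\to\CC$ is quasi-smooth. The class $[\bD]^{\vir}$ extends $[\bP]^{\vir}\times[\CC^*]$, and its intersection with $\lambda=0$ is $[\bN]^{\vir}$. This proves \eqref{nec}.

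Now push \eqref{rel} into $\tot_Z(E_0)$ and intersect with the zero section. The left hand side becomes the localised Euler class of \cite[Section 14.1]{Fu}, so we get
$$
e(E_0,s)\cap a\ =\ e(E_1)\cap b\ \in\ A_*(Z).
$$
Its pushforward to $X$ is \eqref{euler}.

Alternatively, push \eqref{rel} into $\tot_X(\Ed)$. There $C_{V\cap Z/V}$ and $o(V)$ are the two limits of the graphs of $s|_V/\lambda$, so they are rationally equivalent. Writing $b$ also for its image in $A_*(X)$, we find
\begin{equation}\label{push}
o_*a\ =\ \rho^!b\ \in\ A_p\big(\tot_X(\Ed)\big).
\end{equation}
This no longer mentions $s$. Applying it on $P$ and pushing forward, we see it holds for every pair coming from a triple over $(X,\Ed)$.

\section{Idea of the proof}\label{idea}
Until the last paragraph of Section \ref{main}, $X$ is a quasi-projective scheme. All the triples we construct will be pulled back from a single one.

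Twisting the $E_i$ until they are globally generated embeds $X$ in the product of a projective space and two Grassmannians. So we may fix a smooth connected quasi-projective variety $A$, containing $X$ as a closed subscheme $X\ne A$, over which $E_0$ and $E_1$ extend. Set
$$
H\ :=\ \tot_A(E_0^*\otimes E_1),\qquad T\ :=\ \tot_H(E_0).
$$
On $H$ there is a tautological complex $\cE=\{\phi\colon E_0\to E_1\}$. Its derived total space $\rho\colon\bY\to H$ is the derived zero locus
$$
\bY\ =\ \{\phi(y)=0\}\ \subset\ T
$$
of a section of $E_1$. The tautological section $y$ of $\rho^*\cE$ has derived zero locus $o\colon H\hookrightarrow\bY$, so $(\bY,\rho^*\cE,y)$ is a triple. Since $\phi\mapsto\phi(y)$ is onto when $y\ne0$,
\begin{equation}\label{smooth}
\bY\setminus H\ \text{ is smooth.}
\end{equation}
The pair $(d,s)$ embeds $X$ as a closed subscheme of $Y$, with $X\cap H=Z$ and $\rho^{-1}(Z)=N$.

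Any quasi-smooth map $g\colon\bP\to\bY$ gives a triple $(\bP,g^*\rho^*\cE,g^*y)$, because its zero locus $\bM=\bP\times_{\bY}H$ is quasi-smooth over the smooth variety $H$. Let $W\subset Y$ be a closed subset, always assumed to lie over $X\subset A$. We define
$$
R(W)\ \subset\ A_*(W)\oplus A_*(W\cap H)
$$
to be the $\QQ$-span of the pairs $\big(g_*[\bP]^{\vir},\,g_*[\bM]^{\vir}\big)$, where $g$ runs through the projective\footnote{That is, $\bP$ is a derived scheme, proper over $\bY$, with a relatively ample line bundle.} quasi-smooth maps whose set-theoretic image lies in $W$. It is graded by the virtual dimension of $\bP$, with degree $p$ part inside $A_p\oplus A_{p-e}$.

Taking spans is harmless. The derived zero locus of the zero section of $\cO_{\PP^1}(n)$, multiplied by $B(\ZZ/k)$, is proper and quasi-smooth of virtual dimension 0 and degree $n/k$. Using products with these, and disjoint unions, any homogeneous element of $R(W)$ comes from a single triple. Its underlying stack is quasi-projective and has the resolution property.

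There is one obvious supply of elements. Resolve the singularities of a subvariety $V\subset Z$ to give $\wt V\to H$. This is a projective map of smooth varieties, so its base change $\wt V\times_H\bY\to\bY$ is projective and quasi-smooth. It has image in $N$ and zero locus $\wt V$. Hence
\begin{equation}\label{obvious}
(\rho^!b,\,b)\ \in\ R(N)\quad\text{for all }\,b\in A_*(Z).
\end{equation}
These triples have the zero locus we want, but their ambient cycles are spread along the fibres of $N$. The relation \eqref{rel} says that the ambient cycle can be moved back to $X$. The difficulty is to keep $g$ quasi-smooth while doing so, as $\bY$ is singular along $H$.

To see what must happen, take $X$ to be a point, with $d=0$ and $s=0$, and ignore the factor $A$. If both $E_i$ have rank 1 then $\bY$ is the node $\{\phi y=0\}$, and for $p=0$ the condition \eqref{rel} is empty. The Cartier divisors $\{\phi=y^2\}$ and $\{y=\phi^2\}$ are both isomorphic to $\Spec\CC[x]/(x^3)$. They give $(a,b)=(3,1)$ and $(3,2)$, which indeed span.

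If instead $E_0$ has rank 2 then $\bY$ is the threefold quadric cone and $H$ is a plane in it. We need a virtual curve $\bP$ which is contracted to the vertex and yet has nonzero intersection number with $H$. Then $g_*\cO_{\bP}$ is a perfect complex with finite length cohomology and nonzero intersection multiplicity with a plane. That such complexes exist is the discovery of \cite{DHM}. Roberts-Srinivas \cite{RS} obtain them from the localisation sequence in $K$-theory, and we will do likewise. We then have to turn perfect complexes back into quasi-smooth maps without enlarging their support.

\section{Proof of main result}\label{main}
Let $\Perf_W\subset\Coh_W$ be the categories of perfect and of bounded coherent complexes on $\bY$ with cohomology supported on $W$. (The inclusion holds because $\cO_{\bY}$ is a bounded Koszul complex.) Let $K(W)$ and $G(W)$ be their Grothendieck groups tensored with $\QQ$. Taking cohomology sheaves identifies $G(W)$ with the rational Grothendieck group of coherent sheaves on $W$. We quote the following results.

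$\bullet$ \emph{Resolutions} \cite[Proposition 2.46]{AY}. On a quasi-projective derived scheme, a perfect complex of amplitude $[-k,0]$ has a resolution of length $k$ by vector bundles. In particular it receives a map from a bundle which is onto on $h^0$.

$\bullet$ \emph{Riemann-Roch.} There is an isomorphism $\tau\colon G(W)\to A_*(W)$ which commutes with proper pushforward and takes a sheaf to its support cycle plus terms of lower dimension \cite[Section 18.3]{Fu}. If $\bP$ is a quasi-smooth quasi-projective derived scheme and $\xi$ is a combination of vector bundles on it, then by \cite{FG,LS} or \cite[Section 6]{Kh2},
\begin{equation}\label{RR}
\tau(\xi)\ =\ \ch(\xi)\td(\TT_{\bP})\cap[\bP]^{\vir}.
\end{equation}

$\bullet$ \emph{Localisation} \cite{TT}; see \cite[Sections 1--3]{Kh2} for derived schemes. Let $\mathbf U\subset\bY$ be open and $W\subset U$ closed. Any quasi-coherent complex supported on $W$ is a filtered colimit of perfect complexes supported on $W$. Any perfect complex on $\mathbf U\setminus W$ is a summand of the restriction of one on $\mathbf U$. The functors
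$$
\Perf_W(\mathbf U)\longrightarrow\Perf(\mathbf U)\longrightarrow\Perf(\mathbf U\setminus W)
$$
induce a fibre sequence of nonconnective $K$-theory spectra, as do their analogues for $\Coh$.

\subsection*{From complexes to quasi-smooth maps}
We first show that
\begin{equation}\label{span}
K(W)\ \text{ is spanned by classes }\ g_*L,
\end{equation}
where $g\colon\bP\to\bY$ is projective and quasi-smooth with image in $W$, and $L$ is a line bundle on $\bP$. Without supports, statements of this kind are due to Annala \cite{An}.

Blow up $T$ along the nowhere dense subset $W$ and resolve singularities to get $\wt T\to T$. This is a projective birational map of smooth varieties. So its base change $\beta\colon\wt\bY\to\bY$ is projective and quasi-smooth, with connected fibres and $\beta_*\cO=\cO$. Thus $\beta_*\beta^*$ is the identity on $K(W)$, and it is enough to treat a perfect complex $\cG$ on $\wt\bY$ supported on $\beta^{-1}(W)$. This set is the zero set of a section $\delta$ of a line bundle $\Lambda$.

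We shorten $\cG$ as in \cite[Exercise 5.7]{TT}. After a shift it has amplitude $[-k,0]$. Suppose $k\ge2$, and choose a bundle $B\to\cG$ which is onto on $h^0$. The colimit of
$$
\cG\xrightarrow{\ \delta\ }\cG\otimes\Lambda\xrightarrow{\ \delta\ }\cG\otimes\Lambda^2\longrightarrow\cdots
$$
is zero, because $\cG$ vanishes where $\delta\ne0$. Since $B$ is compact, $B\to\cG$ is killed by some $\delta^n$. It therefore factors through the cone $B_n$ of $\delta^n\colon B\otimes\Lambda^{-n}\to B$. Now $B_n$ has amplitude $[-1,0]$, and the cocone of $B_n\to\cG$ has amplitude $[1-k,0]$, as one sees from the long exact sequence at each closed point. Both are supported on $\beta^{-1}(W)$. So by induction we may assume that
$$
\cG\ =\ \{B_{-1}\to B_0\}
$$
is a 2-term complex of bundles. It is acyclic on a nonempty open subset of the connected scheme $\wt Y$, so the two bundles have the same rank $n$. We may assume $n>0$.

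On the projective bundle of rank 1 quotients of $B_0$, let $\bP$ be the derived zero locus of $B_{-1}\to B_0\to\cO(1)$; this is the derived projectivisation of $\cG$ \cite{Ji}. It is projective and quasi-smooth over $\wt\bY$, and is empty wherever $\cG$ is acyclic. The Koszul complex of $\cO_{\bP}(1)$ has terms $\bigwedge^iB_{-1}\otimes\cO(1-i)$ for $0\le i\le n$. Those with $i\ge2$ have no cohomology along the fibres $\PP^{n-1}$, and the other two push down to $B_{-1}\to B_0$. So $\cO_{\bP}(1)$ pushes down to $\cG$, proving \eqref{span}.

\subsection*{From complexes to cycles}
For $\gamma\in K(W)$ let $\bar\gamma$ be its image in $G(W)$, and set
$$
\Phi(\gamma)\ :=\ \big(\tau(\bar\gamma),\ \td(\cE)\cap\tau(o^*\gamma)\big)\ \in\ A_*(W)\oplus A_*(W\cap H).
$$
We claim that
\begin{equation}\label{image}
\im\Phi\ =\ R(W).
\end{equation}
Let $g$ be as in \eqref{span}. By base change $o^*g_*\xi$ is the pushforward of $\xi|_{\bM}$. Since $\TT_{\bM}=\TT_{\bP}-\cE$ in $K$-theory, \eqref{RR} gives
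\begin{equation}\label{Phi}
\Phi(g_*\xi)\ =\ \big(g_*(c\cap[\bP]^{\vir}),\ g_*(c\cap[\bM]^{\vir})\big),\qquad c=\ch(\xi)\td(\TT_{\bP}).
\end{equation}

Here $c$ is a polynomial in Segre classes $s_i(B)$ of bundles $B$ on $\bP$. If $B$ has rank $n$, let $\bP'\subset\PP(B)$ be the derived zero locus of the zero section of $\cO(1)^{\oplus(n-1+i)}$. Then $\bP'\to\bP$ is projective and quasi-smooth. The virtual cycles of $\bP'$ and $\bP'\times_{\bP}\bM$ push down to $s_i(B)\cap[\bP]^{\vir}$ and $s_i(B)\cap[\bM]^{\vir}$. Iterating shows that \eqref{Phi} lies in $R(W)$. By \eqref{span}, $\im\Phi\subset R(W)$.

For the other inclusion it is enough, by \eqref{Phi}, to find a rational combination of bundles $\xi$ with $\ch(\xi)=\td(\TT_{\bP})^{-1}$ in degrees $\le\dim P$. The right hand side is a polynomial in classes $\ch_i(B)$. Each of these is, in that range of degrees, a rational combination of the Chern characters $\sum_jk^j\ch_j(B)$ of the Adams operations $\psi^kB$. So $\xi$ exists, and \eqref{image} follows.

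\subsection*{Shrinking the support}
Let $i\colon W_0\hookrightarrow W$ be closed subsets such that $W_0\cap H=W\cap H$. We show that for $a\in A_*(W_0)$,
\begin{equation}\label{shrink}
(i_*a,\,b)\in R(W)\quad\Longrightarrow\quad(a,\,b)\in R(W_0).
\end{equation}
By \eqref{smooth}, every bounded coherent complex on $\bY\setminus W_0$ supported on $W\setminus W_0$ is perfect. Call the category of such complexes $\cC$. Localisation for $W_0\subset\bY$, for $W\subset\bY$ and for $W\setminus W_0\subset\bY\setminus W_0$ gives a commutative diagram with exact rows
$$
\begin{CD}
K_1(\cC)_\QQ @>\partial>> K(W_0) @>>> K(W) @>>> K_0(\cC)_\QQ\\
@| @VVV @VVV @|\\
K_1(\cC)_\QQ @>\bar\partial>> G(W_0) @>>> G(W) @>>> K_0(\cC)_\QQ.
\end{CD}
$$
Use \eqref{image} to write $(i_*a,b)=\Phi(\gamma)$. Then $\bar\gamma$ is the image of $\tau^{-1}(a)\in G(W_0)$. So $\gamma$ maps to zero in $K_0(\cC)_\QQ$ and lifts to some $\gamma_0\in K(W_0)$. The difference $\tau^{-1}(a)-\bar\gamma_0$ dies in $G(W)$, so it equals $\bar\partial\theta$ for some $\theta$. After replacing $\gamma_0$ by $\gamma_0+\partial\theta$ it still lifts $\gamma$, and now $\tau(\bar\gamma_0)=a$.

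Since $W_0\cap H=W\cap H$, the map $o^*\colon K(W_0)\to G(W_0\cap H)$ factors through $K(W)$. Thus $o^*\gamma_0=o^*\gamma$ and $\Phi(\gamma_0)=(a,b)$. By \eqref{image} this proves \eqref{shrink}.

Apply this to $Z\subset N$ and the pair \eqref{obvious}. We find that for $a,b\in A_*(Z)$,
\begin{equation}\label{onZ}
o_*a=\rho^!b\quad\Longrightarrow\quad(a,b)\in R(Z).
\end{equation}
When $s=0$ this is already the converse we want.

\subsection*{Moving to the normal cone}
In general we must also pass from a subvariety $V\subset X$ to its normal cone. For $\zeta\in\CC^*$ let $\zeta V\subset Y$ be the result of scaling the coordinate $y$ by $\zeta$. Set
$$
X_m\ :=\ \bigcup_{\zeta^m=1}\zeta X,\qquad W_m\ :=\ X_m\cup N.
$$
Both meet $H$ in $Z$. Let $\dim V=p$. We claim that for all $m\gg0$ there is a class $b'\in A_{p-e}(Z)$ with
\begin{equation}\label{move}
\Big(\sum_{\zeta^m=1}[\zeta V]\,-\,m\spe_s[V],\ \ b'\Big)\ \in\ R(W_m).
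\end{equation}
(The sum over roots of unity compensates for the failure of homotopy invariance in the $K$-theory of $\bY$. It is modelled on the transfer argument for Nil groups in \cite{Fa}.)

If $V\subset Z$ the first entry is zero and we take $b'=0$. Otherwise let $\wt V$ be the blow up of $V$ in $V\cap Z$, with exceptional divisor $D$ cut out by $\delta\in H^0(\cO(D))$. On $\wt V$ the section $s$ is the composition of $\delta$ with the inclusion of a subbundle $\cO(D)\subset E_0$ on which $d$ vanishes. This gives a proper map
$$
j\colon\ \Gamma\,:=\,\tot_{\wt V}\cO(D)\longrightarrow\bY.
$$
Let $w\in H^0(\Gamma,\cO(D))$ be the tautological section, so that $j^{-1}(H)=\{w=0\}$. The divisor $\{w=\zeta\delta\}$ maps birationally onto $\zeta V$. The divisor $\{\delta=0\}$ is the total space of $\cO(-1)$ over $D=\PP(C_{V\cap Z/V})$, so its cycle pushes forward to $\spe_s[V]$. Thus the first entry of \eqref{move} is
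\begin{equation}\label{divs}
j_*\big[\delta^m-w^m=0\big]\ -\ j_*\big[\delta^m=0\big].
\end{equation}

Put $\cG_m:=j_*\cO_\Gamma(mD)\in\Coh(\bY)$. The key point is that for $m\gg0$,
\begin{equation}\label{factor}
w^m\colon\cG_0\to\cG_m\ \text{ factors through a perfect complex.}
\end{equation}
To prove this let $u\colon\bY\setminus H\hookrightarrow\bY$ be the inclusion. The colimit of the $\cG_m$ along $w$ is $u_*u^*\cG_0$. By \eqref{smooth} $u^*\cG_0$ is perfect, so it is a summand of $u^*\cQ$ for some $\cQ\in\Perf(\bY)$. Choose finitely many sections of line bundles which cut out $H$. Truncating the Koszul complexes on their $n$th powers writes $u_*\cO$ as a colimit of perfect complexes $\cK_n$ of uniformly bounded amplitude. So the natural map $\cG_0\to\varinjlim\cG_m$ factors as
$$
\cG_0\longrightarrow u_*u^*\cQ\,=\,\varinjlim\,\cQ\otimes\cK_n\longrightarrow\varinjlim\cG_m.
$$
Since $\cG_0$ is coherent, $\Hom(\cG_0,\,\cdot\,)$ commutes with filtered colimits of uniformly bounded complexes. Hence the first arrow factors through some $\cQ\otimes\cK_n$. This is perfect, so its map to $\varinjlim\cG_m$ factors through some $\cG_m$. The resulting map $\cG_0\to\cG_m$ agrees with $w^m$ in the colimit, and therefore also after increasing $m$. This proves \eqref{factor}.

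It follows that the cones of the two maps
$$
\delta^m-w^m,\ \ \delta^m\colon\ \cG_0\longrightarrow\cG_m
$$
are isomorphic in the Verdier quotient $\Coh(\bY)/\Perf(\bY)$. Both cones lie in $\Coh_{W_m}$. By localisation and compactness, any map from a perfect complex to an object of $\Coh_{W_m}$ factors through an object of $\Perf_{W_m}$. So, as in \cite{Or}, the functor
$$
\Coh_{W_m}/\Perf_{W_m}\longrightarrow\Coh(\bY)/\Perf(\bY)
$$
is fully faithful, and the cones are already isomorphic in its source. The difference of their classes in $G(W_m)$ is therefore $\bar\gamma$ for some $\gamma\in K(W_m)$.

The cones are pushforwards of line bundles on the two $p$-dimensional divisors in \eqref{divs}. Hence the $p$-dimensional part of $\tau(\bar\gamma)$ is \eqref{divs}. Since $R(W_m)$ is graded and contains $\Phi(\gamma)$, we obtain \eqref{move}.

\subsection*{Conclusion}
Suppose that $\spe_s(a)=\rho^!b$. Represent $a$ by a cycle, and choose $m$ so that \eqref{move} holds for all of its components. Sum \eqref{move} over the cycle and add $m$ times \eqref{obvious}. The terms $m\spe_s(a)$ and $m\rho^!b$ cancel in $A_p(W_m)$. Applying \eqref{shrink} to $X_m\subset W_m$ then gives
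$$
\Big(\sum_{\zeta^m=1}\zeta a,\ \ b_1\Big)\ \in\ R(X_m)
$$
for some $b_1\in A_{p-e}(Z)$.

Give $X_m$ its reduced structure. The projection $Y\to A$ restricts to a finite map $X_m\to X$, under which $\Ed$ pulls back to $\rho^*\cE$. On $\zeta X$ we have $y=\zeta s$. So the triples defining $R(X_m)$ lie over $(X,\Ed,s)$, and $(ma,b_1)$ comes from such a triple.

By Section \ref{special} it follows that $\rho^!b_1=m\spe_s(a)=m\rho^!b$. So $(0,\,mb-b_1)$ lies in $R(Z)$ by \eqref{onZ}, and it too comes from a triple over $(X,\Ed,s)$. Adding the two and dividing by $m$ gives $(a,b)$.

Finally let $X$ be a quasi-projective stack. By Kresch-Vistoli \cite{KV} there is a finite flat surjection $\nu\colon X'\to X$ from a quasi-projective scheme. Repeating components of $X'$, we may assume it has constant degree $k$. If $(a,b)$ satisfies \eqref{rel} then so does $\frac1k(\nu^*a,\nu^*b)$, which therefore comes from a triple over $(X',\nu^*\Ed,\nu^*s)$. Composing with $\nu$ makes it a triple over $(X,\Ed,s)$ giving $(a,b)$. This proves the first part of the Theorem.

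\section{$p$-fields}\label{fields}
Now let $(a,b)\in A_p(X)\times A_{p-e}(X)$. The equation \eqref{push} is \eqref{rel} for the section $s=0$. So by Sections \ref{special} and \ref{main}, it holds if and only if $(a,b)$ comes from a triple over $(X,\Ed)$. We show that it is equivalent to
\begin{equation}\label{dual}
o_*b\ =\ (-1)^e\,\pi^!a\ \in\ A_{p-e}(F),
\end{equation}
and that \eqref{dual} is equivalent to \eqref{expl}.

If \eqref{push} holds then $(a,b)$ comes from a triple with the resolution property, to which the formula \eqref{pfield} of \cite{OT} applies. The class $[\bF]^{\loc}$ pushes forward to $[\bF]^{\vir}=\pi^![\bP]^{\vir}$ by \cite{KL}. Pushing forward again by $f$ gives \eqref{dual}.

Thus \eqref{push} implies \eqref{dual} for every complex. But \eqref{dual} is just \eqref{push} for the complex $\Ed^\vee[-1]$, of rank $-e$, and the pair $\big((-1)^eb,\,a\big)$. Applying the same implication to these data returns $o_*a=\rho^!b$. So the two are equivalent.

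Let $\wt F$ be the total space of $\cO_{\PP F}(-1)$. The map $\wt F\to F$ is proper, and is an isomorphism away from the zero section. For $z\in A_{k-1}(\PP F)$ let $\widehat z\in A_k(F)$ be the result of pulling back to $\wt F$ and pushing down to $F$. Using $A_k(\wt F)\cong A_{k-1}(\PP F)$, the exact sequence of \cite[Example 1.8.1]{Fu} becomes
\begin{equation}\label{seq}
A_k(\PP F)\xrightarrow{\ (q_*,\,h)\ }A_k(X)\oplus A_{k-1}(\PP F)\longrightarrow A_k(F)\longrightarrow0,
\end{equation}
where the second arrow is $(x,z)\mapsto o_*x+\widehat z$. We claim that
\begin{equation}\label{resid}
\pi^!a\ =\ \widehat{q^!a}\,+\,(-1)^e\,o_*\big(c_e(\Ed)\cap a\big).
\end{equation}
This is clear if $E_1=0$. Otherwise we take $a$ to be the class of a subvariety and compute $\pi^!a$ on the blow up of $\tot(E_1^*)$ in its zero section. The section of $E_0^*$ cutting out $F$ vanishes along the exceptional divisor $\PP(E_1^*)$, whose normal bundle is $\cO(-1)$. Dividing by the equation of this divisor leaves the pullback of the section of $E_0^*(1)$ cutting out $\PP F$. So by the residual formula \cite[Example 14.1.4]{Fu}, $\pi^!a-\widehat{q^!a}$ is the pushforward from $\PP(E_1^*)$ of
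$$
\sum_{i\ge1}c_{\,\mathrm{rank}\,E_0-i}(E_0^*)\,h^{i-1}
$$
capped with the pullback of $a$. Since $h^{i-1}$ pushes down to the Segre class $s_{i-\mathrm{rank}\,E_1}(E_1^*)$, the result is $c_e(E_0^*-E_1^*)\cap a$. This proves \eqref{resid}.

By \eqref{resid}, the equation \eqref{dual} says that
$$
\big(b-c_e(\Ed)\cap a,\ \ (-1)^{e+1}q^!a\big)
$$
is killed by the second arrow of \eqref{seq}. By exactness this means it equals $(q_*r,\,h\cap r)$ for some $r$. That is \eqref{expl}, so the Theorem is proved.

\subsection*{The ambiguity}
We turn to the Corollary. Taking $X=M$ and $a=0$ above gives
$$
\ker\big(\rho^!\colon A_{p-e}(M)\to A_p(N)\big)\ =\ q_*\ker h.
$$
So by \eqref{rel} each $f_*[\bM']^{\vir}$ lies in the coset \eqref{coset}. Conversely, for $b$ in this kernel, the pair $(0,b)$ comes from a triple $\bP''$ over $(M,\Ed|_M,0)$. Then $\bP':=\bP\sqcup\bP''$ gives $[\bM]^{\vir}+b$. Its section restricts to $f^*s$, since both vanish on $P''_{\red}$.

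It remains to arrange that the classes
$$
a_c\ :=\ f_*\big(c(\TT_{\bP''})\cap[\bP'']^{\vir}\big)
$$
vanish for all monomials $c$ in Chern classes. Suppose they do in degrees $<n$, where $n\ge1$. For $c$ of degree $n$ put $b_c:=f_*\big(c(\TT_{\bP''})\cap[\bM'']^{\vir}\big)$. Capping \eqref{push} on $P''$ with $c(\TT_{\bP''})$ shows that $(a_c,b_c)$ satisfies \eqref{push}. So it comes from a triple $\bP_c$ over $(M,\Ed|_M,0)$ of dimension $p-n$.

Products of projective spaces form a basis of rational complex cobordism. So there is a rational combination $S_c$ of $n$-dimensional ones whose Chern number $c$ is $-1$ and whose other Chern numbers vanish. Add all the $\bP_c\times S_c$ to $\bP''$, realising rational coefficients as in Section \ref{idea}. For dimension reasons this changes neither $b$ nor the $a_c$ of degree $<n$, and it cancels those of degree $n$. Since $a_c=0$ in degrees $>p$, the process ends.

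\section{Examples}\label{examples}
\subsection*{A formula for the bare cycle}
Let $X$ be the blow up of $\PP^2$ in two points, with exceptional divisor $D=D_1+D_2$. Take $\Ed=\{\cO\to\cO(D)\}$ and $p=1$. Then $\PP F=D$, $q^!a=D\cdot a$, and $h$ has degree $-1$ on each $D_i$. So \eqref{expl} has a unique solution,
$$
b\ =\ a+(a\cdot D_1)[D_1]+(a\cdot D_2)[D_2].
$$
In contrast $(a,b)=\big(0,\,[D_1]-[D_2]\big)$ satisfies \eqref{euler} for every resolution $E_0'\to E_1'$ of $\Ed$. Indeed $E_1'$ surjects onto $\cO_D(D)$. Either its rank is at least 2, or it is a line bundle of degree $-1$ on both $D_i$. In each case $e(E_1')\cap b=0$.

\subsection*{Integer coefficients}
For triples of quasi-projective schemes, Section \ref{special} proves \eqref{rel} over $\ZZ$. The converse is then false. Let $S$ be an Enriques surface and take
$$
X=S\times\PP^2,\qquad\Ed=\{\cO(2)\xrightarrow{\,0\,}\cO\},\qquad s=0,\qquad p=3.
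$$
Since $2K_S=0$, the pair $(K_S\times\PP^2,\,0)$ satisfies \eqref{rel} integrally.

Given a triple over these data, let $\alpha:=f_*[\cO_{\bP}]\in K_0(X)$. The class $[\cO_{\bP}]$ is the virtual structure sheaf, whose leading term in the filtration by dimension of support is $[\bP]^{\vir}$. So $c_1(\alpha)=f_*[\bP]^{\vir}$. Running Section \ref{special} with $[\cO_{\bD}]$ in place of $[\bD]^{\vir}$ gives \eqref{euler} with $K$-theoretic Euler classes, which here reads $(1-\cO(-2))\,\alpha=0$.

Write $t=1-\cO(-1)$ and $\alpha=\alpha_0+\alpha_1t+\alpha_2t^2$ with $\alpha_i\in K_0(S)$. The coefficient of $t^2$ in $(2t-t^2)\alpha=0$ gives $\alpha_0=2\alpha_1$. So $c_1(\alpha)|_S$ is divisible by 2 in $\Pic S\cong\ZZ^{10}\oplus\ZZ/2$, whereas $K_S$ is not.

\subsection*{Rescaling the section}
Finally we show that the roots of unity in \eqref{move} are needed. Let
$$
X=\{u_1v_1=u_2v_2\}\subset\CC^4,\qquad d=(u_1^2,u_2^2)\colon\cO^2\to\cO,\qquad s=(v_1^2,-v_2^2).
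$$
Then $(d,s)$ is a finite map of degree 8 to the quadric cone $Y_0=\{\phi_1y_1+\phi_2y_2=0\}$. Here $N$ is an irreducible threefold and $\rho^![Z_{\red}]=[N_{\red}]$. So $a=[X]$ satisfies \eqref{rel} for a suitable $b$.

Consider a triple of schemes over $(X,\Ed,s)$, of dimension 3, such that the functions $u_i,v_i$ and the resolution $\cO^2\to\cO$ extend from $P_{\red}$ to $\bP$. The schemes built in Section \ref{main} with $A=\CC^4$ have this property. Write $f_*[\bP]^{\vir}=k[X]$. We claim that \emph{if the section restricts to exactly $f^*s$, then $k=0$.}

The resolution and section define $g\colon\bP\to Y_0$. On $P_{\red}$ it is the composition $P_{\red}\to X\to Y_0$, so it is proper. It is quasi-smooth away from $\{y=0\}$ because $\bP$ is, and along $\{y=0\}$ because $\bM$ is. So pulling back to $\bP$ and pushing down by $g$ is a functor $\Perf(\CC^4)\to\Perf(Y_0)$. On Hochschild homology over $\CC$ it induces a map of K\"ahler forms
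\begin{equation}\label{trace}
\Omega^3_{\CC^4}\,\cong\,HH_3(\CC^4)\longrightarrow HH_3(Y_0)\longrightarrow\Omega^3_{Y_0}.
\end{equation}
Over the generic point of $Y_0$, the kernel of this functor is supported at the generic point of $X$, with multiplicity $k$ by \eqref{RR}. Hochschild homology is additive in kernels, so there \eqref{trace} is $k$ times the trace of forms from $\CC(X)$ to $\CC(Y_0)$.

The rational form $\omega=d\phi_1\,d\phi_2\,dy_1/\phi_2$ on $Y_0$ pulls back to the restriction to $X$ of $8v_2\,du_1\,du_2\,dv_1\in\Omega^3_{\CC^4}$. Applying \eqref{trace} shows that $8k\omega$ agrees generically with a K\"ahler form on $Y_0$. But $\omega$ has weight 2 under the scaling of the cone $Y_0$, while $\Omega^3_{Y_0}$ has only weights $\ge3$. Hence $k=0$.

\end{document}
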